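\documentclass[twocolumn,aps,pre,amsmath,amssymb]{revtex4}
\newcommand{\cb}{c_{\rm BM}}

\begin{document}

\title{Refraction of Electromagnetic Energy into a Negative Index Medium
is Negative up to a Universal Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much of the energy of a wave packet can move to the wrong
side of the normal after it enters a transparent isotropic negative index
medium. For packets of any bandwidth, angular spread and polarization,
incident from one side of the normal, the optimal bound on the
time-integrated energy density is the Bracken-Melloy constant of quantum
backflow, about $3.8\%$, whatever the dispersion. We also bound the
wrong-way Poynting flux and give an extension to absorbing media.
\end{abstract}

\maketitle

A medium whose permittivity and permeability are both negative has a
negative index of refraction \cite{Veselago}, and such negative index media
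(NIM) have been realized in the laboratory \cite{Shelby}. When a plane wave
enters an NIM from a positive index medium (PIM), the component of its
energy flow along the interface is reversed. This is negative refraction.
Whether a real signal behaves in the same way was disputed \cite{Valanju},
until it was recognized that the interference fronts of a modulated wave
need not move with its energy \cite{Pacheco,Smith}.

Lu, Sokoloff, and Sridhar \cite{Lu} examined localized wave packets and
concluded that their energy always refracts negatively. Their argument is
two dimensional, assumes a narrow spectrum, and gives the mean direction of
the packet. Later work has provided asymptotic and numerical solutions for
particular pulses \cite{Thomas,Scalora}, conditions for single plane waves
in lossy media \cite{Fedorov}, and a rigorous spectral theory of the Drude
interface \cite{Cassier}. These results do not say how much of the energy
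of a general packet follows the mean. The question is not empty, because
interference can carry energy against the direction of every plane wave
present. For a free quantum particle this is known as backflow, and the
probability that can flow backward is limited by the constant $\cb$ of
Bracken and Melloy \cite{BM}. Backflow of light has been predicted and
observed \cite{Berry,Eliezer}, and backward Poynting flux has been studied
in particular solutions of Maxwell's equations \cite{BB,Saari}. Paraxial
beams obey the Schr\"odinger equation and so inherit the bound $\cb$. The
constant depends on the model, however \cite{Goussev}, and we know of no
such bound for electromagnetic waves at finite angles.

In this article, we obtain the optimal bound in three dimensions, with no
narrowband or paraxial approximation. We show that the fraction of the
time-integrated energy density which is transferred to the positive side of
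the normal is at most $\cb$, and that in every transparent NIM there are
packets which come arbitrarily close to this value. The same bound holds
with the normal replaced by an extreme Snell ray of the packet. The proof
represents the transfer for an arbitrary packet exactly as an average of
transfers for Schr\"odinger packets. We then treat the Poynting flux and
the effect of absorption.

We set the speed of light equal to one. A PIM of index $n_1$ fills $z<0$
and the NIM fills $z>0$. Until absorption is introduced below,
$\varepsilon(\omega)$ and $\mu(\omega)$ are real, negative and continuous
at the frequencies of the packet, and $n=-\sqrt{\varepsilon\mu}$. For a
plane wave, Maxwell's equations read
$\mathbf{k}\times\mathbf{E}=\omega\mu\mathbf{H}$ and
$\mathbf{k}\times\mathbf{H}=-\omega\varepsilon\mathbf{E}$. The interface
conserves $\omega>0$, $k_x$ and $k_y$, and a propagating transmitted wave
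has
\begin{equation}
k_x=\kappa\sin\theta,\quad k_z=-\kappa\cos\theta,\quad
\kappa=\sqrt{n^2\omega^2-k_y^2},
\label{snell}
\end{equation}
with $|\theta|<\pi/2$. Its energy flows along $-\mathbf{k}$, so the
projection of its ray on the $xz$-plane has slope $dx/dz=-\tan\theta$. An
incident wave with $k_x>0$ travels toward larger $x$. For such waves,
motion toward larger $x$ in the NIM is positive refraction.

Consider any superposition of the waves (\ref{snell}), with arbitrary
polarizations. Let $\tilde{\mathbf{E}}$ and $\tilde{\mathbf{H}}$ be the
Fourier transforms of its fields in $t$ and $y$, and define
\begin{equation}
I(x,z)=\int d\omega\,dk_y\,
\big(w_E|\tilde{\mathbf{E}}|^2+w_H|\tilde{\mathbf{H}}|^2\big),
\label{I}
\end{equation}
where $w_E(\omega)$ and $w_H(\omega)$ are any nonnegative weights. Up to a
constant factor, the choice $w_E=d(\omega\varepsilon)/d\omega$,
$w_H=d(\omega\mu)/d\omega$ gives the energy density \cite{Landau}
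integrated over $t$ and $y$. The choice $w_H=0$ gives the signal of an
electric field detector with spectral response $w_E$. Thus $I$ is a sum,
over $\omega$, $k_y$ and the six field components, of terms $|\psi|^2$ with
\begin{equation}
\psi(x,z)=\frac{1}{\sqrt{2\pi}}\int dk_x\,A(k_x)\,e^{i(k_xx+k_zz)}.
\label{psi}
\end{equation}
The total $N=\int I\,dx$ is the sum of the integrals $\int|A|^2dk_x$ and is
independent of $z$. We assume only that $0<N<\infty$.

The mean motion is elementary. Since $x$ acts on $A$ as
$i\partial/\partial k_x$ and $\partial k_z/\partial k_x=\tan\theta$, the
centroid of $I$ moves with slope $-\langle\tan\theta\rangle$ whenever these
moments exist, the average being taken with weight $|A|^2$. If all
components have $k_x>0$ the slope is negative, which is the conclusion of
Ref.~\cite{Lu}. To follow the energy itself, choose a line
$x=x_0-z\tan\theta_0$ with $|\theta_0|<\pi/2$ and two depths
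$0\le z_1<z_2$, and put
\begin{align}
R(z)&=\frac1N\int_{x>x_0-z\tan\theta_0}I(x,z)\,dx,\nonumber\\
\Delta&=R(z_2)-R(z_1).
\label{Delta}
\end{align}
The line is a normal to the interface when $\theta_0=0$. Let $\eta$ be the
fraction of $N$ carried by plane waves with $\theta<\theta_0$. These are
the only waves whose rays cross the line toward larger $x$, so ray optics
would give $\Delta\le\eta$, and $\Delta\le0$ when $\eta=0$.

We now compute $\Delta$ for one term (\ref{psi}). We absorb
$e^{ik_xx_0}$ in $A$, use $q=\sin\theta$ as the variable, and rescale $A$
so that its norm is $\|A\|^2=\int|A|^2dq$. On the line, the phase of a
plane wave is
\begin{equation}
z(k_z-k_x\tan\theta_0)=-\frac{\kappa z}{\cos\theta_0}+\tau\,h(q)^2,
\label{phase}
\end{equation}
where
\begin{equation}
\tau=\frac{2\kappa z}{\cos\theta_0},\qquad
h(q)=\sin\frac{\theta-\theta_0}{2}.
\end{equation}
Equation (\ref{phase}) is exact. Using
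$\int_0^\infty e^{ik\xi}d\xi=i/(k+i0)$, we find that this term contributes
to $N\Delta$ the amount
\begin{equation}
G[A]=\iint dq\,dq'\,A(q)A^*(q')\,\frac{F(h(q),h(q'))}{q-q'},
\label{G}
\end{equation}
where, with $\tau_j$ the value of $\tau$ at $z_j$,
\begin{equation}
F(p,p')=\frac{i}{2\pi}
\big[e^{i\tau_2(p^2-p'^2)}-e^{i\tau_1(p^2-p'^2)}\big].
\label{F}
\end{equation}
The $i0$ has been dropped because $F$ vanishes at $p=p'$.

As in the quantum problem \cite{BM,Berry}, two waves are enough to violate
the ray bound. Take $\theta_0=z_1=0$, and let $A$ consist of two narrow
peaks at different angles $\theta,\theta'>0$, with integrals $a$ and $a'$.
Write $\bar\theta=(\theta+\theta')/2$. In the limit of narrow peaks, the
derivative of Eq.~(\ref{G}) with respect to $z_2$ at $z_2=0$ is a positive
multiple of
\[
-|a|^2\tan\theta-|a'|^2\tan\theta'
-2\,{\rm Re}(aa'^*)\tan\bar\theta .
\]
For $\bar\theta<\pi/4$ one has $\tan^2\bar\theta>\tan\theta\tan\theta'$, so
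this expression is positive for a suitable ratio $a/a'$. Some energy then
moves to the positive side, although every plane wave in the packet
refracts negatively.

To find how large the effect can be, we compare Eq.~(\ref{G}) with
\begin{equation}
G_0[b]=\iint dp\,dp'\,b(p)b^*(p')\,\frac{F(p,p')}{p-p'}.
\label{G0}
\end{equation}
This is the increase, between the times $\tau_1$ and $\tau_2$, of the
probability on $\xi>0$ for the free Schr\"odinger packet
$(2\pi)^{-1/2}\int b(p)e^{ip\xi+i\tau p^2}dp$, whose components have
velocity $-2p$. In particular $|G_0[b]|\le\|b\|^2$. Define
\begin{equation}
f(\eta)=\sup\Big\{G_0[b]:\ \|b\|=1,\ \int_{p<0}|b|^2dp=\eta\Big\}.
\label{f}
\end{equation}
Multiplying $b$ by a quadratic phase and rescaling $p$ shows that $f$ does
not depend on $\tau_1<\tau_2$. By the Toeplitz-Hausdorff theorem
\cite{Gustafson}, the pairs of values that two bounded Hermitian forms take
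on unit vectors fill a convex set. Hence $f$ is concave. By definition
$f(0)=\cb$ \cite{BM}. Numerical work gives $\cb\approx0.03845$
\cite{Eveson,Fewster}, and computer-assisted bounds give
$0.0315\le\cb\le0.0725$ \cite{Trillo}. For general $\eta$, the largest
value of $f(\eta)-\eta$ has been found numerically to be just under $0.13$
\cite{Paterek}.

The forms (\ref{G}) and (\ref{G0}) differ in their denominators, and a
change of variable alone does not turn one into the other. However, since
$\sqrt{1\pm q}=\cos(\theta/2)\pm\sin(\theta/2)$, we have
\begin{equation}
h(q)=\beta_+\sqrt{1+q}-\beta_-\sqrt{1-q},
\end{equation}
where $\beta_\pm=\frac12\sqrt{1\mp\sin\theta_0}>0$. Therefore
\begin{align}
L(q,q')&\equiv\frac{h(q)-h(q')}{q-q'}
=\sum_\pm\frac{\beta_\pm}{\sqrt{1\pm q}+\sqrt{1\pm q'}}\nonumber\\
&=\sum_\pm\int_0^\infty ds\,g_{\pm s}(q)\,g_{\pm s}(q'),
\label{L}
\end{align}
with $g_{\pm s}(q)=\sqrt{\beta_\pm}\exp(-s\sqrt{1\pm q})$. The positivity
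of such difference quotients is familiar from L\"owner's theory of operator
monotone functions \cite{Loewner}. On the diagonal, $L(q,q)=\dot h(q)>0$,
where $\dot h=dh/dq$.

For each sign and each $s$ we define a Schr\"odinger amplitude by
\begin{equation}
b_{\pm s}(p)=\frac{A(q)\,g_{\pm s}(q)}{\dot h(q)},\qquad p=h(q),
\end{equation}
with $b_{\pm s}=0$ outside the range of $h$. Equation (\ref{L}) at $q=q'$
gives
\begin{equation}
\sum_\pm\int_0^\infty ds\,|b_{\pm s}(p)|^2\,dp=|A(q)|^2\,dq .
\label{norm}
\end{equation}
Inserting $1/(q-q')=L(q,q')/(p-p')$ in Eq.~(\ref{G}) gives
\begin{equation}
G[A]=\sum_\pm\int_0^\infty ds\,G_0[b_{\pm s}].
\label{mix}
\end{equation}
The integrals converge absolutely and may be interchanged, because
$F/(p-p')$ is bounded for $|p|,|p'|\le1$ and $\sum_\pm\int
ds\,\|b_{\pm s}\|^2=\|A\|^2$ is finite.

Each term of Eq.~(\ref{mix}) is at most $\|b\|^2f(\eta_b)$, where $\eta_b$
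is the fraction of $\|b\|^2$ at $p<0$. Now sum over $s$, the two signs,
$\omega$, $k_y$ and the field components. By Eq.~(\ref{norm}) the weights
$\|b\|^2$ add up to $N$. Since $p<0$ is the same as $\theta<\theta_0$, the
weighted mean of $\eta_b$ is $\eta$. The concavity of $f$ then yields
\begin{equation}
\Delta\le f(\eta),\qquad\text{and}\qquad
\Delta\le\cb\ \text{ if }\ \eta=0 .
\label{main}
\end{equation}
This holds \emph{for every packet of propagating waves, every line and
every pair of depths, regardless of bandwidth, angular spread, polarization
and dispersion}.

We shall now show that Eq.~(\ref{main}) cannot be improved in any
transparent NIM. Let $\omega_0$ be a frequency inside the negative band at
which $w_E$ and $w_H$ are continuous and not both zero. Suppose that
$|n(\omega_0)\sin\theta_0|<n_1$, so that the direction $\theta_0$ can be
excited from the PIM. This is automatic for $\theta_0=0$. Choose $b$ of
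compact support, satisfying the constraints in Eq.~(\ref{f}), with $G_0[b]$
as close to $f(\eta)$ as desired for $\tau_1=0$ and $\tau_2=1$. For small
$\delta$, give the transmitted plane waves the electric amplitudes
\begin{equation}
\chi(\omega,k_y)\,(\dot h/\delta)^{1/2}\,b(h/\delta)\,
\mathbf{e}_{\mathbf{k}} .
\label{trial}
\end{equation}
Here $\chi$ is supported within a distance $\delta$ of $(\omega_0,0)$, and
$\mathbf{e}_{\mathbf{k}}$ is the unit vector along the part of
$\hat{\mathbf{y}}$ perpendicular to $\mathbf{k}$. The Fresnel transmission
amplitudes are bounded away from zero for these waves, so this field is
produced by an incident packet of finite energy. Since
$|\mathbf{H}|^2=(\varepsilon/\mu)|\mathbf{E}|^2$ for each plane wave, the
fraction of $N$ at $\theta<\theta_0$ is exactly $\eta$.

Take $x_0=z_1=0$ and $z_2=\cos\theta_0/(2\kappa_0\delta^2)$, where
$\kappa_0=|n(\omega_0)|\omega_0$, and substitute $p=h/\delta$ in
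Eq.~(\ref{G}). At each $(\omega,k_y)$ the normalized transfer becomes
Eq.~(\ref{G0}) with $\tau_2=\kappa/\kappa_0$ and with two extra factors in
the integrand. One is $L(q,q')[\dot h(q)\dot h(q')]^{-1/2}$, and the other
is the normalized overlap of the polarizations of the two waves. Both
factors, and $\kappa/\kappa_0$, tend to one uniformly as $\delta\to0$.
Hence $\Delta\to G_0[b]$. Thus \emph{the supremum of $\Delta$ at given
$\eta$ is exactly $f(\eta)$, and for packets with all $k_x\ge0$ the
supremum of the fraction transferred to the positive side of the normal is
exactly $\cb$}.

Because Eq.~(\ref{main}) holds for all $x_0$ at once, it constrains the
whole energy profile. Suppose that all components have
$\theta\ge\theta_0\ge0$. Let $C_j(\xi)$ be the fraction of $N$ at depth
$z_j$ with $x+z_j\tan\theta_0\le\xi$. Then $C_2\ge C_1-\cb$ everywhere. For
$\cb<\nu<1$, pair the energy at the level $C_1=\nu$ with that at the level
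$C_2=\nu-\cb$. In this pairing a fraction $1-\cb$ of the energy is
displaced toward negative $x$ by at least $(z_2-z_1)\tan\theta_0$.
Conversely, when $\Delta>0$, every pairing must make an exception for at
least a fraction $\Delta$. Reflecting $x$ gives the corresponding bound at
the largest angle in the packet. The energy therefore stays within the
wedge of its Snell rays, apart from a fraction $\cb$ on each side.

A source of finite size and duration also emits spectral tails, which may
be evanescent, lie outside the negative band, or have $\theta<\theta_0$.
Let them carry a fraction $\zeta$ of $N$ at depth $z_1$, and normalize
Eq.~(\ref{Delta}) by the value of $N$ there. In a passive medium
$|e^{ik_z(z_2-z_1)}|\le1$. So $N\Delta$ is the difference of two quadratic
forms in the amplitudes at $z_1$, each lying between $0$ and $N$, and its
operator has norm at most one. Splitting the amplitudes into the main part
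and the tails, we obtain $\Delta\le\cb+2\sqrt\zeta+\zeta$.

We next consider the Poynting vector $\mathbf{S}$. Let all components have
$0\le\theta\le\theta_m\le\pi/2$, and let $N$ be finite for $w_E=w_H=1$. Let
$W$ be the total transmitted energy, and $\Phi$ the net energy that passes
toward larger $x$ through the strip $x=x_0$, $z_1<z<z_2$. By Parseval's
theorem in $t$ and $y$, both are sums over $(\omega,k_y)$ of fluxes of
${\rm Re}(\tilde{\mathbf{E}}\times\tilde{\mathbf{H}}^*)$. At fixed
$(\omega,k_y)$ put
\[
\mathbf{u}=(-\sin\theta,0,\cos\theta),\qquad
\mathbf{v}=(\cos\theta,0,\sin\theta).
\]
The ray direction is $\rho\mathbf{u}+m\hat{\mathbf{y}}$, where
$\rho=\kappa/(|n|\omega)$ and $m=-k_y/(|n|\omega)$, so that $|m|\le1$. The
circular polarizations are
\[
\mathbf{e}_\sigma=
[\mathbf{v}+i\sigma(\rho\hat{\mathbf{y}}-m\mathbf{u})]/\sqrt2,
\qquad\sigma=\pm1,
\]
and for them $\mathbf{H}=-i\sigma Y\mathbf{E}$ with
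$Y=\sqrt{\varepsilon/\mu}$. The cross terms between the two values of
$\sigma$ in $\tilde{\mathbf{E}}\times\tilde{\mathbf{H}}^*$ add up to a
purely imaginary vector. Hence
\[
{\rm Re}(\tilde{\mathbf{E}}\times\tilde{\mathbf{H}}^*)
=Y\sum_\sigma i\sigma\,
\tilde{\mathbf{E}}_\sigma\times\tilde{\mathbf{E}}_\sigma^* .
\]
With primes denoting values at $\theta'$, the projection of
$i\sigma\,\mathbf{e}_\sigma\times\mathbf{e}_\sigma'^*$ on the $xz$-plane is
\begin{align}
&\frac\rho2\big[\mathbf{u}+\mathbf{u}'
+i\sigma m(\mathbf{v}-\mathbf{v}')\big]\nonumber\\
&\qquad=\rho\,\mathbf{u}(\bar\theta)\sum_\pm\frac{1\pm\sigma m}{2}\,
e^{\pm i(\theta-\theta')/2}.
\end{align}
The weights $(1\pm\sigma m)/2$ are nonnegative, and the phases can be
absorbed in the amplitudes. So the integrated Poynting vector in the
$xz$-plane is a sum, with nonnegative coefficients, of currents
\begin{equation}
\mathbf{J}=\frac1{2\pi}\iint d\theta\,d\theta'\,a(\theta)a^*(\theta')\,
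\mathbf{u}(\bar\theta)\,e^{i(\mathbf{k}-\mathbf{k}')\cdot\mathbf{r}},
\end{equation}
and it suffices to bound the ratio $\Phi/W$ for one of them.

We again set $x_0=0$. The transmitted energy is
$\int J_z\,dx=\kappa^{-1}\int|a|^2d\theta$. Put $\alpha=\theta/2$,
$p=\sin\alpha$ and $\tau_j=2\kappa z_j$. Then
\[
k_z-k_z'=2\kappa(p^2-p'^2)=2\kappa\sin\bar\theta\,\sin(\alpha-\alpha').
\]
Integrating $J_x$ from $z_1$ to $z_2$, and normalizing $a$ by
$\int|a|^2d\alpha=1$, we get
\begin{equation}
\frac\Phi W=\iint d\alpha\,d\alpha'\,a\,a'^*\,
\frac{F(p,p')}{\sin(\alpha-\alpha')} .
\label{flux}
\end{equation}
Now write
\begin{equation}
\frac1{\sin(\alpha-\alpha')}=
\frac{\sqrt{\cos\alpha\cos\alpha'}}{p-p'}+D(\alpha,\alpha').
\label{split}
\end{equation}
The first term contributes $G_0[b]$ with $b=a/\sqrt{\cos\alpha}$. This $b$
has unit norm and is supported in $p\ge0$, so the contribution is at most
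$\cb$. With $d=(\alpha-\alpha')/2$ and $\bar\alpha=(\alpha+\alpha')/2$, the
remainder is
\begin{align*}
D=\frac{\sin d}{2}\bigg[&\frac1{\cos d\,(1+\cos d)}\\
&+\frac1{\cos\bar\alpha\,
(\cos\bar\alpha+\sqrt{\cos\alpha\cos\alpha'})}\bigg].
\end{align*}
For $0\le\alpha,\alpha'\le\pi/4$ the two fractions in the bracket are at
most $0.57$ and $1$, so $|D|\le0.3925\,|\alpha-\alpha'|$. The kernel $D$ is
real and antisymmetric, and its eigenvalues occur in pairs of opposite
sign. Its operator norm on $(0,\theta_m/2)$ is therefore at most
$1/\sqrt2$ times its Hilbert-Schmidt norm, which gives
$\|D\|\le0.3925\,(\theta_m/2)^2/\sqrt{12}$. Each of the two exponentials in
$F$ only changes the phase of $a$, so $D$ contributes at most $\|D\|/\pi$
to Eq.~(\ref{flux}). We conclude that
\begin{equation}
\Phi/W\le\cb+\theta_m^2/110 .
\label{poynting}
\end{equation}
For the packets (\ref{trial}) with $\theta_0=\eta=0$, the contribution of
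$D$ vanishes as $\delta\to0$ and $\Phi/W\to G_0[b]$. Thus \emph{the
supremum of the wrong-way Poynting flux lies between $\cb$ and
$\cb+\theta_m^2/110$}. With the numerical value of $\cb$, the upper bound
is about $4.1\%$ for angles up to $30^\circ$ and $6.1\%$ for all angles.

Whatever crosses the normal in the wrong direction is returned at greater
depth. To see this, put $\lambda=\tan\alpha$ and
$\tilde a(\lambda)=a\cos\alpha$. The kernel in Eq.~(\ref{flux}) becomes
$F/(\lambda-\lambda')$, so $\Phi/W=r(z_2)-r(z_1)$, where
\[
r(z)=\int_0^\infty\frac{d\xi}{2\pi}\,
\bigg|\int_0^1d\lambda\,\tilde a\,
e^{i\lambda\xi+2i\kappa z\lambda^2/(1+\lambda^2)}\bigg|^2
\]
lies between $0$ and $1$. For $\xi\ge0$ the phase has no stationary point
in $0<\lambda\le1$. If $\tilde a$ is smooth with compact support in
$(0,1)$, one integration by parts bounds the inner integral by a constant
times $1/(\xi+z)$, so $r(z)\to0$ as $z\to\infty$. The same limit holds for
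all $\tilde a$ by density. Dominated convergence in $(\omega,k_y)$ then
shows that \emph{the net energy flux through the entire half-plane $x=x_0$,
$z>z_1$ is never in the positive direction}.

Finally, we include absorption. Let $\varepsilon$ and $\mu$ have negative
real parts and nonnegative imaginary parts of any size, and put
$|n|=|\varepsilon\mu|^{1/2}$. The choice $w_E=\omega\,{\rm Im}\,\varepsilon$,
$w_H=\omega\,{\rm Im}\,\mu$ now makes $I$ proportional to the deposited
heat. We take $\theta_0=0$ and assume that all components satisfy
\begin{equation}
k_x\ge0,\quad \sqrt{k_x^2+k_y^2}\le|n|\omega\sin\theta_m,\quad
\sec\theta_m\le\tfrac43 .
\label{cone}
\end{equation}
This allows $\theta_m$ up to $41^\circ$. If $|n|\ge1.52\,n_1$, it includes
every propagating incident wave with $k_x\ge0$.

Let $K=-K_r+iK_i$, with $K_r>0$ and $K_i\ge0$, be the root of
$K^2=\varepsilon\mu\omega^2-k_y^2$ that belongs to the transmitted wave.
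Since $|K|^2\ge|n|^2\omega^2-k_y^2$, Eq.~(\ref{cone}) implies
$k_x\le|K|\sin\theta_m$. We can then write $k_z=K+Q(1/K)$, where
\[
Q(X)=\frac{\sqrt{1-k_x^2X^2}-1}{X}
=-\sum_{j\ge1}c_jk_x^{2j}X^{2j-1}
\]
and all $c_j$ are positive. Summing the differentiated series in absolute
value gives $|dQ/dX|\le|K|^2(\sec\theta_m-1)$ for $|X|\le1/|K|$. Define
$\kappa\ge|K|$ by $-1/\kappa={\rm Re}(1/K)$. A transparent NIM with this
$\kappa$ has $k_z^0=-\kappa+Q(-1/\kappa)$. The points $1/K$ and $-1/\kappa$
are a distance $K_i/|K|^2$ apart. Hence propagation through a depth $\ell$
factorizes as
\begin{align}
&e^{ik_z\ell}=e^{i(\kappa-K_r)\ell}\,e^{ik_z^0\ell}\,e^{-\gamma\ell},
\nonumber\\
&|\gamma(k_x)-K_i|\le K_i(\sec\theta_m-1),
\label{gamma}
\end{align}
where $\gamma=K_i-i[Q(1/K)-Q(-1/\kappa)]$.

Let $P$ be the operator on the amplitudes $A(k_x)$ at depth $z_1$ for which
$\langle A,PA\rangle=\int_{x>x_0}|\psi|^2dx$, and put $B=P+\cb$. Apply
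Eq.~(\ref{main}) to the transparent factor $e^{ik_z^0\ell}$. It shows that
the weight on $x>x_0$ at depth $z_1+\ell$ is at most
$M(\ell)=\langle A_\ell,BA_\ell\rangle$, where $A_\ell=e^{-\gamma\ell}A$.
Since $0\le P\le1$, we have $(B-\cb)(1+\cb-B)\ge0$, that is,
\[
\|BA_\ell\|^2+\cb(1+\cb)\|A_\ell\|^2\le(1+2\cb)M .
\]
The inequality between arithmetic and geometric means turns this into
Kantorovich's inequality \cite{Gustafson},
\[
\|A_\ell\|\,\|BA_\ell\|\le
\frac{1+2\cb}{2\sqrt{\cb(1+\cb)}}\,M\le3M,
\]
where the last step uses $\cb\ge0.0315$ \cite{Trillo}. Together with
Eq.~(\ref{gamma}), this gives
\begin{align*}
\frac{dM}{d\ell}&=-2\,{\rm Re}\langle\gamma A_\ell,BA_\ell\rangle\\
&\le-2K_i\big[1-3(\sec\theta_m-1)\big]M .
\end{align*}
We integrate this inequality and sum over the terms of $I$. With
$N_+(z)=\int_{x>x_0}I\,dx$, the result is
\begin{equation}
N_+(z_2)\le e^{-\Gamma(z_2-z_1)}\big[N_+(z_1)+\cb N(z_1)\big],
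\label{loss}
\end{equation}
where $\Gamma=2(4-3\sec\theta_m)\inf K_i\ge0$ and the infimum is taken over
the packet. Thus \emph{within the cone (\ref{cone}), no amount of
absorption raises the transfer to the positive side above the fraction
$\cb$}.

In this paper, we have replaced the statement that a wave packet refracts
negatively on average by an optimal statement about its energy
distribution. In a transparent NIM, a packet incident from one side of the
normal can transfer part of its energy to the positive side, and the least
upper bound on that part is the Bracken-Melloy constant for every material
and every aperture. We have not determined whether the term $\theta_m^2/110$
in the Poynting bound (\ref{poynting}) can be removed, or whether
Eq.~(\ref{loss}) has an analog outside the cone (\ref{cone}). Complex
conjugation of Eq.~(\ref{psi}) reverses the sign of $k_z$, so
Eq.~(\ref{main}) also gives the optimal limit on the transverse backflow of
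nonparaxial light in ordinary media.

\end{document}
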